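\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\GO}{{\rm GO}}
\newcommand{\GSO}{{\rm GSO}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title{The exact level of the Siegel modular forms attached to an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this article we find the {\it least principal level} of the holomorphic Siegel cusp forms attached to an elliptic curve $E$ over $\Q$. We do this {\it in every genus}, {\it at every prime including $2$}, and {\it with no hypothesis on $E$}.

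Our starting point is Theorem A of Ramakrishnan and Shahidi ([RS]). For non-CM $E$, it produces a cusp form $F$ of genus $2$ and weight $3$ with spinor $L$-function $L(s,\sym^3(E))$, whose level is the conductor of $\sym^3(E)$. Write $K(M)$ for the principal congruence subgroup of level $M$ in $G(\hat\Z)$, for whichever split group $G$ is at hand. We say that $F$ has {\it level $M$} if the associated function on $\GSp(4,\A)$ is fixed by $K(M)$.

\medskip

\noindent{\bf Theorem A} \, {\it Let $E$ be any elliptic curve over $\Q$, with or without complex multiplication. Let $N$ be its conductor and $M$ the least positive integer such that
$$
N \mid M^2 .
$$
Then there is a holomorphic Hecke eigen-cusp form $F$ of genus $2$, weight $3$ and level $M$ with
$$
L(s,F)\,=\,L(s,\sym^3(E)).
$$
Every level of every such form is a multiple of $M$.}

\medskip

Thus $M$ divides $72\prod_{p\mid N}p$. A prime $p\geq 5$ of additive reduction divides $M$ once, while it usually divides the conductor of $\sym^3(E)$ four times. For square-free $N$, the Iwahori level obtained in [RS] already attains the bound.

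In genus $g$, let $\Gamma^{(g)}(M)$ be the principal congruence subgroup of $\Sp(2g,\Z)$. Say that a non-zero holomorphic cusp form of weight $g+1$ is {\it attached to $E$} if, for almost all $p$, it is an eigenform of the Hecke algebra of $\Sp(2g,\Q_p)$ whose standard Euler factor is that of $L(s+g,\sym^{2g}(E))$.

For an automorphic representation $\pi$ of $\GL(n,\A)$, let $M(\pi)$ be the least $M$ such that $\pi$ has a non-zero $K(M)$-fixed vector. It divides the conductor of $\pi$. If $\eta$ is the cuspidal representation of $\GL(2,\A)$ defined by $E$, then the $M$ of Theorem A is $M(\eta)$. Put
$$
M^-=\min_\chi M(\eta\otimes\chi),\qquad M^+=M(\sym^2(\eta)),
$$
where $\chi$ runs over the Dirichlet characters.

\medskip

\noindent{\bf Theorem B} \, {\it Let $E$ be any elliptic curve over $\Q$, and let $g\geq 1$. A cusp form attached to $E$ exists on $\Gamma^{(g)}(M)$ if and only if $M$ is divisible by
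$$
M_g=\begin{cases} M^- & \text{if } g\equiv 1,2 \pmod 4,\\ M^+ & \text{if } g\equiv 0,3\pmod 4.\end{cases}
$$
Moreover, $M^-/M^+$ is a power of $2$.}

\medskip

So the level stays bounded as $g$ grows, although the conductor of $\sym^{2g}(E)$ does not. The dependence on $g$ modulo $4$ does occur: for $y^2=x^3-x$, the least levels in genus $1,2,3,\dots$ are $8,8,4,4,8,8,4,4,\dots$.

\medskip

Both theorems come from more general results. The first is the optimal form of the level assertion in Theorem C of [RS]. By a {\it descent} of $\pi$ we mean a cuspidal representation whose Satake parameters map to those of $\pi$ at almost all primes.

\medskip

\noindent{\bf Theorem C} \, {\it Let $\pi$ be a unitary cuspidal representation of $\GL(4,\A)$ such that $L(s,\pi;\Lambda^2)$ has a pole at $s=1$. Then $\pi$ has a descent $\Pi$ to $\GSp(4,\A)$, of trivial central character and with a non-zero $K(M)$-fixed vector, if and only if $M(\pi)$ divides $M$. The spinor $L$-function of $\Pi$ is $L(s,\pi)$. When $\pi$ is regular and algebraic, $\Pi_\infty$ may be taken in the holomorphic discrete series.}

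\medskip

The second is local, and holds in every residue characteristic. Depths are measured with a fixed valuation on $\overline\Q_p$, and $\Pi_\phi$ denotes Arthur's packet with parameter $\phi$.

\medskip

\noindent{\bf Theorem D} \, {\it Let $k'/k$ be a finite, tamely ramified Galois extension of $p$-adic fields. Let $\phi$ be a tempered $L$-parameter for $\Sp(2g,k)$, and $\phi'$ its restriction to $k'$. If a member of $\Pi_\phi$ has depth $r$, then some member of $\Pi_{\phi'}$ has depth $r$.}

\medskip

Here is how this relates to earlier work. For non-CM $E$, the existence of forms attached to $E$ at {\it some} level follows from the work of Newton and Thorne ([NT]) and of Arthur ([A]); the latter is completed by [AGIKMS] and [HD]. Roy ([Ro]) computed the paramodular level in genus $2$, which is the conductor of $\sym^3(E)$.

Principal levels are governed by depth. The local correspondence is known to preserve depth for $\GL(n)$ ([ABPS], [MY]), for $\GSp(4)$ when $p$ is odd (Ganapathy [Ga]), and for classical groups when $p$ is large ([GV], [Oi]). For $\Sp(2g)$ and odd $p$ there is also the ramification theorem of Blondel, Henniart and Stevens ([BHS]). The odd parts of our levels could largely be extracted from these results. The main new points are the prime $2$, where depth preservation fails already for $\SL(2)$ (cf. [AMPS]), and the CM curves, where holomorphy can force a non-generic component at a finite prime.

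Several of our tools are adapted from elsewhere. Testing a character identity against idempotents of Moy--Prasad subgroups is the method of [GV] and [Oi]. We apply it to base change, for which an argument of Shintani and Kottwitz ([Ko]) gives the matching at all $p$. For Theorem C we use the theta correspondence, as [Ga] does, but a computation in the stable range replaces the theorem of Pan ([Pa]), which requires $p$ to be odd.

\section{Depth and level}

Let $I^r$ be the upper ramification filtration of the inertia group $I$, and put $P=I^{0+}$. The {\it depth} $d(\phi)$ of an $L$-parameter is the least $r\geq0$ such that $\phi$ is trivial on $I^{r+}$. With our normalization it is unchanged by tame restriction. Over $\Q_p$, put $m(\phi)=0$ if $\phi$ is trivial on $I\times\SL(2,\C)$, and
$$
m(\phi)=1+\lceil d(\phi)\rceil
$$
otherwise. We write $d(\Pi)$ for the depth of a representation, and $G_{x,r}$ for the Moy--Prasad subgroups ([MP1]). For $m\geq1$ we have $K(p^m)=G_{x_0,(m-1)+}$, with $x_0$ the standard hyperspecial vertex. Two known facts will be used throughout.

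\medskip

\noindent(1.1) \, An irreducible subquotient of a parabolically induced representation has the same depth as the irreducible inducing representation ([MP2]). For $m\geq1$, one of them has a $K(p^m)$-fixed vector iff the other does ([Be], \S3).

\medskip

\noindent(1.2) \, An irreducible representation of $\GL(n)$ with parameter $\phi$ has depth $d(\phi)$. Over $\Q_p$, it has a $K(p^m)$-fixed vector iff $m\geq m(\phi)$ ([ABPS], [MY]).

\medskip

Fixed vectors are always understood to be non-zero. Call an irreducible representation of $\Sp(2g,\Q_p)$ {\it of level $p^m$} if one of its $\GSp(2g,\Q_p)$-conjugates has a $K(p^m)$-fixed vector.

\medskip

\noindent{\bf Lemma 1.3} \, {\it Let $\Pi$ be an irreducible representation of $G=\Sp(2g,\Q_p)$, and let $m\geq1$. If $\Pi$ is of level $p^m$, then $d(\Pi)\leq m-1$. Conversely, $\Pi$ is of level $p^m$ in each of the following cases:
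\begin{enumerate}
\item[(a)] $d(\Pi)<m-1$;
\item[(b)] $d(\Pi)\leq m-1$ and $\Pi$ is generic.
\end{enumerate}}

\medskip

{\it Proof}. \, The first assertion is clear. In case (a), $\Pi$ has a vector fixed by $G_{y,d(\Pi)+}$ for some $y$ in a closed alcove containing $x_0$. Since $|\alpha(y-x_0)|\leq1$ for all roots $\alpha$, this group contains $K(p^m)$.

For (b) we use Rodier's averaging argument. Put $r=m-1$. Let $\lambda$ be a Whittaker functional for a character $\psi$ of the maximal unipotent subgroup $U$. After a conjugation, we may assume that on each simple root group $\psi$ is trivial on $p\Z_p$ but not on $\Z_p$.

The $G_{y,r+}$-fixed vectors span $\Pi$ as $y$ runs over the building, and the building is the union of the $U$-translates of the standard apartment. So for some $y$ in that apartment there is a $G_{y,r+}$-fixed vector $v$ with $\lambda(v)\neq0$. Then $\psi$ is trivial on $U\cap G_{y,r+}$, which forces $\alpha(y-x_0)\leq r$ for every simple root $\alpha$.

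Define $x$ by $\alpha(x-x_0)=r$ for all simple $\alpha$, and let $\overline B$ be the opposite Borel subgroup. Then $\overline B\cap G_{x,r+}\subset G_{y,r+}$, and $\psi$ is trivial on $U\cap G_{x,r+}$. By the Iwahori factorization, the average $v'$ of $v$ over $G_{x,r+}$ satisfies $\lambda(v')=\lambda(v)\ne0$. Since $r$ is an integer, $x$ is conjugate to $x_0$ under $\GSp(2g,\Q_p)$. \qed

\medskip

We also need a remark on twisting.

\medskip

\noindent(1.4) \, If a representation of $\GSp(2g)$ has a vector fixed by $\Sp(2g)_{x,r+}$, then some character twist of it has a vector fixed by $\GSp(2g)_{x,r+}$.

\medskip

Indeed, the similitude character embeds the quotient of these two groups in the units. So the space of fixed vectors contains an eigenvector for this quotient, and we twist by the inverse of an extension of its character.

\medskip

Finally we recall what we need from [A] (Theorems 1.5.1 and 1.5.2). A tempered packet of $\Sp(2g)$ consists of the constituents of the representations induced from a discrete packet of a Levi subgroup. It is stable under $\GSp(2g)$ and has a generic member. It has a spherical member iff its parameter is unramified.

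Let $\Psi$ be an isobaric sum of distinct orthogonal cuspidal representations, of total degree $2g+1$ and trivial central character. The descents of $\Psi$ to $\Sp(2g,\A)$ are the products $\otimes_v\Pi_v$, with $\Pi_v$ in the packet of $\Psi_v$, such that
$$
\prod_v\langle s,\Pi_v\rangle=1\quad\text{for all } s\in\mathcal S_\Psi .\leqno(1.5)
$$
Each occurs with multiplicity one. The group $\mathcal S_\Psi$ is trivial when $\Psi$ is cuspidal.

The analogous statements hold for ${\rm PGSp}(4)={\rm SO}(5)$. There the packets are those of Gan and Takeda, and they restrict to the packets of $\Sp(4)$ ([GT1], [ChG], [GeT]).

\section{Why Theorem D implies Theorem B}

Let $\rho$ be a tempered $L$-parameter over $\Q_p$ with values in $\SL(2,\C)$. Put
$$
d^-=\min_\chi d(\rho\otimes\chi),\qquad d^+=d(\sym^2\rho).
$$
Clearly $d^+\leq d^-$. Let $d_g$ be $d^-$ if $g\equiv1,2\pmod4$, and $d^+$ otherwise.

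\medskip

\noindent{\bf Proposition 2.1} \, {\it Suppose that $\rho(P)$ is cyclic, or quaternion of order $8$. Then every member of the packet of $\sym^{2g}\rho$ has depth $d_g$. If $\rho(P)$ is cyclic, then $d^+=d^-$.}

\medskip

{\it Proof}. \, The members of a packet of $\SL(2)$ are conjugate under $\GL(2)$, so over any $p$-adic field they have a common depth. By (1.2) and (1.4), this depth is $d^-$ for the packet of $\sym^2\rho$.

If $\rho$ is non-trivial on $\SL(2,\C)$, then the packet of $\sym^{2g}\rho$ consists of the Steinberg representation, and all the depths are zero. Otherwise, choose a tame Galois extension $k'$ such that $\rho(W_{k'})$ is generated by $\rho(P)$ and one element commuting with $\rho(P)$. By Theorem D, it is enough to show that all members of the packet over $k'$ have the asserted depth.

Suppose $\rho(P)$ is cyclic. Then $\rho=\mu\oplus\mu^{-1}$ over $k'$. The packet consists of the constituents of the principal series defined by $(\mu^2,\mu^4,\dots,\mu^{2g})$, and these have depth $d(\mu^2)=d^+$. The case $g=1$ gives $d^+=d^-$.

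Suppose $\rho(P)$ is quaternion. Then the projective image of $W_{k'}$ is a four-group. Let $\alpha,\beta,\gamma$ be its non-trivial characters. Each of its involutions has trace $(-1)^g$ on $\sym^{2g}$. Hence over $k'$ we have, for some $a\geq0$,
$$
\sym^{2g}\rho\,\simeq\, a\cdot 1\,\oplus\,\lceil g/2\rceil\cdot(\alpha\oplus\beta\oplus\gamma),\qquad \sym^2\rho\,\simeq\,\alpha\oplus\beta\oplus\gamma .\leqno(2.2)
$$

If $g\equiv0,3\pmod4$, then $\lceil g/2\rceil$ is even. The packet then comes from a principal series built from $\alpha,\beta,\gamma$ and trivial characters, and its members have depth $d^+$.

If $g\equiv1,2\pmod4$, the packet comes from $\GL(1)^{g-1}\times\SL(2)$. The characters of $\GL(1)$ have depth at most $d^+$, and on $\SL(2,k')$ we have the packet of $\sym^2\rho$. The latter has depth $d^-$, by Theorem D for $g=1$. As $d^-\geq d^+$, we are done by (1.1). \qed

\medskip

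Now let $\rho_p$ be the parameter of $\eta_p$. When $E$ has potentially good reduction, inertia acts through the automorphism group of an elliptic curve over $\overline\F_p$. Otherwise it acts through $\pm1$. So the hypothesis of Proposition 2.1 always holds, and $\rho_p(P)$ is cyclic for odd $p$. This proves the last assertion of Theorem B.

Write $M_g=\prod p^{m_p}$. By (1.2), $m_p=0$ if $\sym^2\rho_p$ is unramified, or equivalently if $\sym^{2g}\rho_p$ is. Otherwise $m_p=1+\lceil d_g\rceil$. Lemma 1.3 now gives:

\medskip

\noindent(2.3) \, {\it No member of the packet of $\sym^{2g}\rho_p$ has a $K(p^m)$-fixed vector with $m<m_p$. Some member, generic for a suitable Whittaker datum, has a $K(p^{m_p})$-fixed vector.}

\medskip

Put $\Psi=\sym^{2g}(\eta)$. Its archimedean packet contains the holomorphic discrete series of scalar weight $g+1$. So a cusp form attached to $E$ exists on $\Gamma^{(g)}(M)$ iff $\Psi$ has a descent with this component at infinity and with a $K(M)$-fixed vector. By (2.3), the condition $M_g\mid M$ is necessary. If $E$ is non-CM, then $\Psi$ is cuspidal by [NT]. So (1.5) is vacuous, and (2.3) gives sufficiency as well.

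\medskip

Suppose then that $E$ has CM by the field $L$, with quadratic character $\delta$. We have $\eta=I_L^\Q(\psi)$ for a unitary character $\psi$ whose restriction to $\A^\ast$ is $\delta$, and
$$
\Psi=\delta^g\boxplus I_L^\Q(\psi^2)\boxplus I_L^\Q(\psi^4)\boxplus\dots\boxplus I_L^\Q(\psi^{2g}).
$$
The group $\mathcal S_\Psi$ is generated by $s_1,\dots,s_g$, where $s_j$ is $-1$ on $I_L^\Q(\psi^{2j})$ and $1$ on the other summands. Since $L$ has class number one, exactly one prime $q$ ramifies in it. Therefore
$$
\psi_q(-1)=\delta_q(-1)=-1.\leqno(2.4)
$$

\medskip

\noindent{\bf Lemma 2.5} \, {\it Every member of the packet of $\sym^{2g}\rho_q$ is of level $q^{m_q}$. Some member $\Pi_q$ satisfies $\langle s_j,\Pi_q\rangle=(-1)^j$ for all $j$.}

\medskip

{\it Proof}. \, Let $n$ be the order of $\nu=\psi_q^2$. We have $\nu(z)=\psi_q(z/\overline z)$, so $n$ is even by (2.4). On units, $\psi_q$ takes values in the roots of unity of $L$. Hence $n=2$, or $(n,q)=(4,2)$, or $(n,q)=(6,3)$.

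The representations $\Ind(\nu^j)$ are multiplicity free, with orthogonal constituents. Two of them are isomorphic if $j\equiv\pm j'\pmod n$, and disjoint otherwise. As $n$ is even, $s_j\mapsto(-1)^j$ therefore comes from a character of the local component group. This gives the second assertion.

Suppose $n>2$. Then $\nu$ is non-trivial on units, so $\rho_q$ is irreducible on inertia. A twist-minimal supercuspidal parameter of integral depth is induced from the unramified quadratic extension ([BH]), so $d^-$ is not an integer. By Proposition 2.1 and Lemma 1.3(a), the first assertion follows if $q=3$ or $g\equiv1,2\pmod4$.

There remain the case $n=2$, and the case $n=4$ with $g\equiv0,3\pmod4$. In the latter, the only two-dimensional constituent is $\Ind(\nu)$, and its multiplicity $\lceil g/2\rceil$ is even. So in both cases the constituents of odd multiplicity are among the four characters of a dihedral group, and there are one or three of them. The packet thus comes from the torus or from $\GL(1)^{g-1}\times\SL(2)$. Every tempered representation of $\SL(2)$ is generic for some Whittaker datum. We conclude by Lemma 1.3(b) for $\SL(2)$ and (1.1). \qed

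\medskip

Conjugating a representation at $p$ by a similitude of multiplier $t$ multiplies every $\langle s_j,\cdot\rangle$ by the same sign $\delta_p(t)$ (see [GGP], \S\S9--10). At $p\neq q$, choose the generic member given by (2.3). At $q$, choose a conjugate of the $\Pi_q$ of Lemma 2.5 which has a $K(q^{m_q})$-fixed vector. The product of the characters at the finite places is then $s_j\mapsto\epsilon(-1)^j$, for a sign $\epsilon$ independent of $j$.

The characters of the holomorphic and the antiholomorphic discrete series are $s_j\mapsto\pm(-1)^j$, one for each sign ([ChR], Chapter 9). So one of the two satisfies (1.5). If it is the antiholomorphic one, we apply complex conjugation, which preserves both $\Psi$ and the level. This proves Theorem B. \qed

\medskip

For $y^2=x^3-x$, the conductor $2^5$ has odd exponent, so $d^-=3/2$. Also $\sym^2(\eta)$ is the sum of $\delta$, of conductor $4$, and a weight $3$ form of level $16$ which is supercuspidal at $2$. So $d^+=1$. This gives $M^-=8$ and $M^+=4$, as stated in the Introduction.

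\section{Why Theorem C implies Theorem A}

Since $\det\rho_p=1$, the exponent of $p$ in $N$ is $2(1+d(\rho_p))$ at a prime of additive reduction. It is $1$ at a prime of multiplicative reduction. So the integer $M$ of Theorem A is $\prod p^{m(\rho_p)}$. As $\sym^3$ is a faithful representation of $\SL(2,\C)$,
$$
m(\sym^3\rho_p)=m(\rho_p).\leqno(3.1)
$$

If $E$ is non-CM, then $\pi=\sym^3(\eta)$ is cuspidal, regular and algebraic, and its exterior square $L$-function has a pole at $s=1$ ([KSh]; [RS], \S1). So Theorem C gives Theorem A. The same argument proves the following.

\medskip

\noindent{\bf Theorem ${\bf A^\prime}$} \, {\it The holomorphic symmetric cube lift of a non-CM newform of even weight, level $N$ and trivial character can be taken of level $M$ if and only if $N\mid M^2$.}

\medskip

For CM curves we need the local statement behind Theorem C, which is proved in the next section.

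\medskip

\noindent{\bf Proposition 3.2} \, {\it Let $\Pi$ be an irreducible representation of $\GSp(4,\Q_p)$, of any central character, with parameter $\phi$, and let $m\geq1$. If $\Pi$ has a $K(p^m)$-fixed vector, then $d(\phi)\leq m-1$. The converse holds whenever $\Pi$ is not a non-generic supercuspidal representation.}

\medskip

Let $E$ have CM. Then $\sym^3(\eta)=I_L^\Q(\psi^3)\boxplus I_L^\Q(\psi)$, and its descents are of Yoshida type. By (3.1) and Proposition 3.2, their levels are multiples of $M$.

By (2.4), neither $\psi_q$ nor $\psi_q^3$ factors through the norm. So both summands are supercuspidal at $q$, and the packet at $q$ has a non-generic member $\Pi_q$. Take this at $q$, the holomorphic discrete series at infinity, and the generic member everywhere else. Exactly two local signs are then $-1$, so the product is a descent.

At $p\neq q$, the required fixed vector is supplied by Proposition 3.2, or is spherical. Put $m=m(\rho_q)$. Lemma 2.5 for $g=2$, together with (1.4), shows that some twist $\Pi_q\otimes\chi$ has a $K(q^m)$-fixed vector. By Proposition 3.2, $\sym^3\rho_q\otimes\chi$ is trivial on $I^{(m-1)+}$. So is $\sym^3\rho_q$, and hence so is $\chi$. Thus $\Pi_q$ itself has a $K(q^m)$-fixed vector, and Theorem A follows. \qed

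\section{Proof of Theorem C via theta lifts}

Theorem C follows from Proposition 3.2 and (1.2). Indeed, since $\pi$ is cuspidal, its descents are all the members of its global packet. Every local packet has a member which is not a non-generic supercuspidal representation, and it has a spherical member exactly when $\pi_p$ is unramified. When $\pi$ is regular and algebraic, the archimedean packet contains a holomorphic discrete series representation.

So we have to prove Proposition 3.2. If $\Pi$ is not supercuspidal, then $\phi\vert_I$ is read off from its cuspidal support. The proper Levi subgroups are products of general linear groups, and (1.1) and (1.2) give the assertion.

For supercuspidal $\Pi$, we recall how $\phi$ is defined in [GT1]. If $\Pi$ is generic, its first theta lift in the split orthogonal tower is a supercuspidal representation $\sigma$ of $\GO(V)$, with $\dim V$ equal to $4$ or $6$. The corresponding groups $\GSO(V)$ are
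$$
(\GL(2)\times\GL(2))/\GL(1)\quad\text{and}\quad(\GL(4)\times\GL(1))/\GL(1).
$$
In the first case, $\phi$ is the sum of the two $\GL(2)$-parameters of $\sigma$. In the second, $\phi$ is the $\GL(4)$-parameter, and the $\GL(1)$-component is the similitude character of $\phi$. These quotients are by a torus, so principal congruence subgroups map onto principal congruence subgroups. By (1.2), $\sigma$ has a $K(p^m)$-fixed vector iff $d(\phi)\leq m-1$. The generic case is therefore settled by applying the next lemma in both directions.

\medskip

\noindent{\bf Lemma 4.1} \, {\it Let $G_1,G_2$ be a symplectic similitude group and a split even orthogonal similitude group, in either order. Let $\sigma_1,\sigma_2$ be supercuspidal representations of them which correspond under the theta lift, and let $m\geq1$. If $\sigma_1$ has a $K(p^m)$-fixed vector, then so does $\sigma_2$.}

\medskip

{\it Proof}. \, Let $V_1$ be the space defining $G_1$, let $\Lambda_1$ be its standard self-dual lattice (even, in the orthogonal case), and let $G_1^0$ be its isometry group. Enlarge the space defining $G_2$ to $X\oplus X^\ast$, with $X$ totally isotropic of dimension $\dim V_1$. Let $G_3$ be the similitude group of this larger space.

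The Weil representation $\omega$ is a representation of the group of pairs in $G_1\times G_3$ with equal multipliers. The lift of $\sigma_1$ to $G_3$ is the space of coinvariants
$$
\Theta=(\omega\otimes\sigma_1^\vee)_{G_1^0}.
$$
By Kudla's theorem ([Ku]; see [GT2] for similitudes), $\Theta$ is irreducible, and it embeds in a representation induced from an unramified twist of $\sigma_2$ and unramified characters. By (1.1), it is enough to find a $K(p^m)$-fixed vector in $\Theta$.

The similitude lift does not depend on the additive character. Choose one with kernel $p^m\Z_p$, and realize $\omega$ on the Schwartz space of ${\rm Hom}(X,V_1)$. Let $\Lambda_X$ be the standard lattice of $X$. Put $\Lambda={\rm Hom}(\Lambda_X,\Lambda_1)$, and let $y_0\in\Lambda$ be an isomorphism of lattices. Let $\Phi$ be the characteristic function of $y_0+p^m\Lambda$.

The group $K(p^m)\cap G_3^0$ is generated by its intersections with $\GL(X)$ and with the two opposite unipotent radicals. Each of the three fixes $\Phi$:
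\begin{itemize}
\item the first preserves the set $y_0+p^m\Lambda$;
\item the second multiplies $\Phi$ by the additive character of a polynomial which takes values in $p^m\Z_p$ on $\Lambda$;
\item the third acts in that way on the Fourier transform of $\Phi$, which is also supported in $\Lambda$.
\end{itemize}
For $h\in K(p^m)\subset G_1$ of multiplier $t$, the pair $(h,{\rm diag}(1,t))$ acts by $\Phi(y)\mapsto\Phi(h^{-1}y)$, and so it fixes $\Phi$ too.

Choose $K(p^m)$-fixed vectors $v\in\sigma_1$ and $v^\vee\in\sigma_1^\vee$ with $\langle v,v^\vee\rangle=1$. By the above, the image of $\Phi\otimes v^\vee$ in $\Theta$ is $K(p^m)$-fixed. To see that it is non-zero, consider the $G_1^0$-invariant functional
$$
\Phi'\otimes w\,\longmapsto\,\int_{G_1^0}\Phi'(h^{-1}y_0)\,\langle\sigma_1(h^{-1})v,w\rangle\,dh .
$$
The integrand has compact support, as $y_0$ is invertible. The value on $\Phi\otimes v^\vee$ is the volume of $K(p^m)\cap G_1^0$. \qed

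\medskip

Finally, let $\Pi$ be supercuspidal and non-generic. Let $D$ be the quaternion division algebra, with maximal order $\mathcal O_D$ and maximal ideal $\mathfrak P$. Then $\Pi$ has a non-zero lift $\sigma=(\omega\otimes\Pi^\vee)_{\Sp(4)}$ to $\GO(D)$, where $\omega$ acts on the Schwartz space of $D^2$. The parameter $\phi$ is the sum of the parameters of the two representations of $D^\ast$ defining $\sigma$.

Let $v^\vee\in\Pi^\vee$ be a $K(p^m)$-fixed vector. The map $\omega\to\sigma$ sending $\Phi$ to the class of $\Phi\otimes v^\vee$ is non-zero, since $v^\vee$ generates $\Pi^\vee$. So it is non-zero on some $\Phi$ fixed by $K(p^m)\cap\Sp(4)$.

Use the same additive character as before. Invariance under the upper unipotent elements forces both coordinates of any point in the support of $\Phi$ to have integral norm. So $\Phi$ is supported in $\mathcal O_D^2$. The same holds for its Fourier transform, so $\Phi$ is invariant under translation by $(\mathfrak P^{2m-1})^2$.

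It follows that $\Phi$ is fixed by left and right multiplication by $1+\mathfrak P^{2m-1}$. These similitudes have multipliers in $1+p^m\Z_p$, so they fix the class of $\Phi\otimes v^\vee$. Both representations of $D^\ast$ thus have depth at most $m-1$, and so do their parameters ([ABPS]). This proves Proposition 3.2, and with it Theorem C. \qed

\section{Proof of Theorem D}

Put $G=\Sp(2g)$. By induction on the degree, we may assume that $k'/k$ is cyclic of prime degree $\ell$, and either unramified, or totally ramified with $\ell\neq p$. Let $\theta$ be a generator of its Galois group, equal to the Frobenius in the unramified case. Write $Ny=y\,\theta(y)\cdots\theta^{\ell-1}(y)$.

Fix a point $x$ in the building of $G(k)$, and $r>0$. Put
$$
J=G(k)_{x,r},\quad J_+=G(k)_{x,r+},\quad J'=G(k')_{x,r},\quad J'_+=G(k')_{x,r+}.
$$
The map $N$ induces a homomorphism $J'/J'_+\to J/J_+$ of abelian groups. Under the Moy--Prasad isomorphisms it is the trace. For a character $\chi$ of $J/J_+$, put $\chi'=\chi\circ N$, and define idempotents
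$$
e_\chi=\vol(J)^{-1}\chi^{-1}1_J,\qquad e_{\chi'}=\vol(J')^{-1}{\chi'}^{-1}1_{J'}.
$$

\medskip

\noindent{\bf Lemma 5.1} \, {\it The functions $e_\chi$ and $e_{\chi'}$ are associated for stable base change.}

\medskip

{\it Proof}. \, Let $\gamma\in G(k)$ be regular semisimple. Decomposing into double cosets, the stable orbital integral of $e_\chi$ at $\gamma$ is
$$
\sum_{y}\chi(y)^{-1}\vol(J_y)^{-1}.
$$
Here $y$ runs over the conjugacy classes of $J$ contained in the stable class of $\gamma$. The centralizer $J_y$ of $y$ in $J$ is measured as a subgroup of the centralizer of $\gamma$. The stable twisted orbital integral of $e_{\chi'}$ is the analogous sum over the $\theta$-conjugacy classes $y'$ of $J'$ with $Ny'$ in that stable class.

So it suffices to give a bijection $y'\mapsto y$, from the $\theta$-conjugacy classes of $J'$ to the conjugacy classes of $J$, with two properties. First, $y$ should be conjugate to $Ny'$ by an element which carries the twisted centralizer of $y'$ to $J_y$. Second, $\chi(y)$ should equal $\chi'(y')$.

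In the unramified case we follow [Ko]. Let $\breve J$ be the group $G_{x,r}$ over the completed maximal unramified extension. Lang's theorem holds in $\breve J$ for both $\theta$ and $\theta^\ell$. Write $y'=c\,\theta(c)^{-1}$ with $c\in\breve J$, and put
$$
y=\theta^\ell(c)^{-1}c=c^{-1}(Ny')c .
$$
Then $\theta(y)=y$ is equivalent to $\theta^\ell(y')=y'$, so this defines a bijection of classes. Conjugation by $c$ identifies the centralizers. Finally $\chi(y)=\chi'(y')$, because $\breve J/\breve J_+$ is abelian.

In the ramified case, $J'$ is a pro-$p$ group and $\ell\neq p$. The prime-to-$p$ part of $y'\theta\in J'\rtimes\langle\theta\rangle$ is $J'$-conjugate to $\theta$, by the Schur--Zassenhaus theorem. So $y'$ is $\theta$-conjugate to an element $z$ of $(J')^\theta=J$, unique up to conjugacy in $J$, and the twisted centralizer of $z$ is $J_z$. Put $y=Nz=z^\ell$. The $\ell$-th power map is a bijection of $J$ which preserves centralizers, and $\chi(y)=\chi'(z)=\chi'(y')$. \qed

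\medskip

Fix an additive character $\psi$ of $k$ which is trivial on the maximal ideal but not on the integers. Then $\chi$ is given by $\psi\circ X$ for some $X\in\g^\ast(k)_{x,-r}$. One calls $\chi$ {\it non-degenerate} if $X+\g^\ast(k)_{x,(-r)+}$ contains no nilpotent element. An irreducible representation has depth $r>0$ iff it contains such a character for some $x$ ([MP1], Theorem 5.2).

\medskip

\noindent{\bf Lemma 5.2} \, {\it If $\chi$ is non-degenerate, then so is $\chi'$.}

\medskip

{\it Proof}. \, By tameness, $\psi\circ\tr_{k'/k}$ is again trivial on the maximal ideal but not on the integers. With respect to it, $\chi'$ is given by the same $X$.

Degeneracy is equivalent to the existence of a point $y$ of the building with $X\in\g^\ast_{y,(-r)+}$ ([AD], \S3). If $\chi'$ is degenerate, such points form a non-empty, convex, Galois stable subset of the building of $G(k')$. This subset contains a Galois fixed point, which by tameness lies in the building of $G(k)$ ([Pr]). Hence $\chi$ is degenerate. \qed

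\medskip

Now let $\Pi\in\Pi_\phi$. By (1.1), (1.2) and the description of tempered packets, we may assume that $\Pi$ is square-integrable. If $d(\Pi)=r>0$, choose a non-degenerate $(J,\chi)$ of depth $r$ contained in $\Pi$. If $d(\Pi)=0$, choose $x$ such that $\Pi$ has a $G(k)_{x,0+}$-fixed vector, take $\chi=1$, and take $r$ so small that $J$ and $J'$ are the groups $G_{x,0+}$. In view of Lemma 5.2, we have to show:
$$
\text{\it $e_{\chi'}$ acts non-trivially on some member of $\Pi_{\phi'}$.}\leqno(5.3)
$$

We argue globally. Choose a totally real field $F$ with a place $u$ such that $F_u=k$. By Grunwald--Wang, there is a totally real cyclic extension $F'/F$ of degree $\ell$ with $F'_u=k'$, split at the places above $\ell$ other than $u$. It is everywhere tamely ramified.

Fix three finite places $w_1,w_2,w_3$ which split in $F'$. By [Cl], there is a cuspidal representation of $G(\A_F)$ which is $\Pi$ at $u$, Steinberg at $w_1$ and $w_2$, and supercuspidal at $w_3$. The Steinberg component forces its Arthur parameter to be a cuspidal representation $\Psi$ of $\GL(2g+1,\A_F)$ which is Steinberg at $w_1$ ([KrS], \S2). The parameter of $\Psi_u$ is $\phi$. The base change $\Psi_{F'}$ ([AC]) is again cuspidal, and has parameter $\phi'$ at $u$.

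We claim that $\Psi$ is the only parameter for $G/F$ with base change $\Psi_{F'}$. Any other has the form $\Psi\otimes\kappa$, with $\kappa$ a character of ${\rm Gal}(F'/F)$. Selfduality gives $\kappa^2=1$, since $\Psi_{F'}$ is cuspidal. The central character gives $\kappa^{2g+1}=1$. So $\kappa=1$.

Let $\Theta_v$ be the sum of the characters of the members of the packet of $\Psi_v$. We choose associated functions $f_v$ and $f'_v$ with $\Theta_v(f_v)\neq0$, as follows.
\begin{itemize}
\item At $u$, take $e_\chi$ and $e_{\chi'}$. Then $\Theta_u(e_\chi)$ is a sum of dimensions, one of which is positive.
\item At any other non-split place where $F'$ or $\Psi$ ramifies, use Lemma 5.1 with the trivial character and a large $r$.
\item At $w_1$, take the Euler--Poincar\'e function. At $w_2$, take a function with regular elliptic support. At $w_3$, take a supercuspidal matrix coefficient.
\item At the archimedean places, and at the remaining split places where $\Psi$ ramifies, take any $\ell$-fold convolution with $\Theta_v(f_v)\neq0$.
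\end{itemize}
At each of these split places, $f'_v$ is a tensor product of functions whose convolution is $f_v$. At all the other places, let $f'_v$ vary in the spherical Hecke algebra, and let $f_v$ be its image under the base change homomorphism. These are associated by the fundamental lemma for base change.

The functions at $w_2$ and $w_3$ put the trace formula and the twisted trace formula in their simple forms. The function at $w_1$ is stabilizing, and $G$ is simply connected. Labesse's comparison ([La], \S3.9 and Chapter 4) therefore gives
$$
\tr\big(f\mid L^2_{\rm cusp}(G(F)\backslash G(\A_F))\big)=c\cdot\tr\big(f'\theta\mid L^2_{\rm cusp}(G(F')\backslash G(\A_{F'}))\big),
$$
with a non-zero constant $c$.

By linear independence of the characters of the spherical Hecke algebra, we may keep only the terms belonging to $\Psi_{F'}$. By the claim and the multiplicity formula, the left side then becomes $\prod_v\Theta_v(f_v)$. This is non-zero when the spherical functions are the units. So $f'$ acts non-trivially on some descent of $\Psi_{F'}$. The component at $u$ of that descent lies in $\Pi_{\phi'}$. This proves (5.3), and hence Theorem D. \qed

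\section{General descents in higher genus}

Up to a power of $2$, Theorem C extends to every genus.

\medskip

\noindent{\bf Theorem ${\bf C^\prime}$} \, {\it Let $\pi$ be a selfdual cuspidal representation of $\GL(2g+1,\A)$ with trivial central character. There is an integer $e\geq0$ such that $\pi$ has a descent to $\Sp(2g,\A)$ with a $K(M)$-fixed vector if and only if $2^eM(\pi)$ divides $M$. The archimedean component may be any member of its packet.}

\medskip

{\it Proof}. \, As (1.5) is vacuous, the question is local. By (1.1) and (1.2), we may assume that the local parameter $\phi$ is tempered. There are two things to prove.

\smallskip

{\it For odd $p$, a generic member of $\Pi_\phi$ has depth $d(\phi)$.} (Compare [BHS].) Passing to the cuspidal support does not change $\phi\vert_I$, and it reduces us to a parameter which is trivial on $\SL(2,\C)$ ([X]). Choose a tame Galois extension $k'$ such that $\phi(W_{k'})$ is generated by $\phi(P)$ and an element commuting with $\phi(P)$. A group of odd order has no non-trivial selfdual irreducible representation. Hence $\phi'=\phi_1\oplus1\oplus\phi_1^\vee$ for some $\phi_1$. All members of $\Pi_{\phi'}$ then have depth $d(\phi)$, by (1.1) and (1.2), and Theorem D applies. Lemma 1.3(b) now supplies the fixed vector.

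\smallskip

{\it For any $p$, if $\Pi\in\Pi_\phi$ has a $K(p^m)$-fixed vector with $m\geq1$, then $d(\phi)\leq m-1$.} Let $n$ be a large odd prime. Let $\xi$ be a unitary character of conductor exponent $m$ of the unramified extension of degree $n$. For $m=1$, take it faithful on $\F_{p^n}^\ast$. For $m>1$, take it to have $n$ distinct conjugates on the units congruent to $1$ modulo $p^{m-1}$. Let $\tau$ denote both $\Ind(\xi)$ and the corresponding supercuspidal representation of $\GL(n,\Q_p)$. Put
$$
R=(\tau\otimes\phi)\oplus\Lambda^2\tau,\qquad b=\dim R .
$$
Every constituent of $R$ is ramified, of depth at least $m-1$. So the Artin conductor exponent satisfies $a(R)\geq mb$, and the inequality is strict if $d(\phi)>m-1$.

Let $Q$ be the parabolic subgroup of $\Sp(2g+2n)$ with Levi factor $\GL(n)\times\Sp(2g)$. Its unipotent radical $U$ has dimension $b$. Give $U(\Z_p)$ and $\overline U(\Z_p)$ volume one. Consider the intertwining operator
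$$
\mathcal J:\Ind_Q(\tau\otimes\Pi)\to\Ind_{\overline Q}(\tau\otimes\Pi),\qquad \mathcal Jf(h)=\int_{\overline U}f(\overline uh)\,d\overline u .
$$
Compute norms in the source by integrating over $\overline U$, and in the target by integrating over $U$. Since $L(s,R)=1$, Arthur's normalization ([A], \S2.3) shows that $p^{a(R)/2}\mathcal J$ is unitary.

Let $f$ be the $K(p^m)$-fixed section supported on $QK(p^m)$ whose value at $1$ is a fixed unit vector $v$. Then $\Vert f\Vert^2=p^{-mb}$. The group $U(\Z_p)$ normalizes $K(p^m)$, so it fixes $f$. Hence $\mathcal Jf=p^{-mb}v$ on $U(\Z_p)$, and $\Vert\mathcal Jf\Vert^2\geq p^{-2mb}$. This gives $a(R)\leq mb$, as required. \qed

\section{Concluding Remarks}

We have not determined the exponent $e$ of Theorem $C^\prime$ in general. It can be positive. Take $\pi=\sym^{2g}(\eta)$, for a non-CM curve which is $2$-adically close to $y^2=x^3-x$. Theorem B then gives $e=1$ whenever $g\equiv1,2\pmod4$.

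The proof of Theorem B applies unchanged to a non-CM newform of even weight and trivial character, the Siegel forms being then vector valued, with one exception. The exception is that the wild inertia group at $2$ may act through a generalized quaternion group of order at least $16$. This never happens for an elliptic curve. When it does happen, tame base change need not reduce the packet to $\SL(2)$, and we obtain only Theorem $C^\prime$.

Finally, for $g\geq3$ we have prescribed only the standard $L$-function. Prescribing the spinor $L$-function as well can raise the level, as one sees in genus $2$ by comparing the $M$ of Theorem A with $M^-$.

\section*{\bf Bibliography}

\begin{description}
\item[{[AD]}] J.~Adler and S.~DeBacker, \emph{Some applications of Bruhat--Tits theory to harmonic analysis on the Lie algebra of a reductive $p$-adic group}, Michigan Math. J. {\bf 50} (2002).
\item[{[A]}] J.~Arthur, \emph{The endoscopic classification of representations}, AMS Colloquium Publications {\bf 61} (2013).
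\item[{[AC]}] J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies {\bf 120} (1989).
\item[{[AGIKMS]}] H.~Atobe, W.T.~Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez and S.W.~Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.
\item[{[ABPS]}] A.-M.~Aubert, P.~Baum, R.~Plymen and M.~Solleveld, \emph{Depth and the local Langlands correspondence}, in {\it Arbeitstagung Bonn 2013}, Progr. Math. {\bf 319} (2016).
\item[{[AMPS]}] A.-M.~Aubert, S.~Mendes, R.~Plymen and M.~Solleveld, \emph{On $L$-packets and depth for $\SL_2(K)$ and its inner form}, Int. J. Number Theory {\bf 13} (2017).
\item[{[Be]}] J.~Bernstein, \emph{Le ``centre'' de Bernstein}, in {\it Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann (1984).
\item[{[BHS]}] C.~Blondel, G.~Henniart and S.~Stevens, \emph{Jordan blocks of cuspidal representations of symplectic groups}, Algebra Number Theory {\bf 12} (2018).
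\item[{[BH]}] C.~Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer (2006).
\item[{[ChG]}] P.-S.~Chan and W.T.~Gan, \emph{The local Langlands conjecture for $\GSp(4)$ III: character identities}, J. Number Theory {\bf 146} (2015).
\item[{[ChR]}] G.~Chenevier and D.~Renard, \emph{Level one algebraic cusp forms of classical groups of small rank}, Mem. AMS {\bf 237} (2015).
\item[{[Cl]}] L.~Clozel, \emph{On limit multiplicities of discrete series representations in spaces of automorphic forms}, Invent. Math. {\bf 83} (1986).
\item[{[GGP]}] W.T.~Gan, B.~Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque {\bf 346} (2012).
\item[{[GT1]}] W.T.~Gan and S.~Takeda, \emph{The local Langlands conjecture for $\GSp(4)$}, Ann. of Math. {\bf 173} (2011).
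\item[{[GT2]}] W.T.~Gan and S.~Takeda, \emph{Theta correspondences for $\GSp(4)$}, Represent. Theory {\bf 15} (2011).
\item[{[Ga]}] R.~Ganapathy, \emph{The local Langlands correspondence for $\GSp_4$ over local function fields}, Amer. J. Math. {\bf 137} (2015).
\item[{[GV]}] R.~Ganapathy and S.~Varma, \emph{On the local Langlands correspondence for split classical groups over local function fields}, J. Inst. Math. Jussieu {\bf 16} (2017).
\item[{[GeT]}] T.~Gee and O.~Ta\"ibi, \emph{Arthur's multiplicity formula for $\GSp_4$ and restriction to $\Sp_4$}, J. \'Ec. polytech. Math. {\bf 6} (2019).
\item[{[HD]}] C.~Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.
\item[{[KSh]}] H.~Kim and F.~Shahidi, \emph{Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. {\bf 155} (2002).
\item[{[Ko]}] R.~Kottwitz, \emph{Base change for unit elements of Hecke algebras}, Compositio Math. {\bf 60} (1986).
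\item[{[KrS]}] A.~Kret and S.W.~Shin, \emph{Galois representations for general symplectic groups}, J. Eur. Math. Soc. {\bf 25} (2023).
\item[{[Ku]}] S.~Kudla, \emph{On the local theta-correspondence}, Invent. Math. {\bf 83} (1986).
\item[{[La]}] J.-P.~Labesse, \emph{Cohomologie, stabilisation et changement de base}, Ast\'erisque {\bf 257} (1999).
\item[{[MY]}] M.~Miyauchi and T.~Yamauchi, \emph{A remark on conductor, depth and principal congruence subgroups}, J. Algebra {\bf 592} (2022).
\item[{[MP1]}] A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. {\bf 116} (1994).
\item[{[MP2]}] A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. {\bf 71} (1996).
\item[{[NT]}] J.~Newton and J.~Thorne, \emph{Symmetric power functoriality for holomorphic modular forms, I and II}, Publ. Math. IHES {\bf 134} (2021).
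\item[{[Oi]}] M.~Oi, \emph{Depth-preserving property of the local Langlands correspondence for quasi-split classical groups in large residual characteristic}, Manuscripta Math. {\bf 171} (2023).
\item[{[Pa]}] S.-Y.~Pan, \emph{Depth preservation in local theta correspondence}, Duke Math. J. {\bf 113} (2002).
\item[{[Pr]}] G.~Prasad, \emph{Galois-fixed points in the Bruhat--Tits building of a reductive group}, Bull. Soc. Math. France {\bf 129} (2001).
\item[{[RS]}] D.~Ramakrishnan and F.~Shahidi, \emph{Siegel modular forms of genus $2$ attached to elliptic curves}, Math. Res. Lett. {\bf 14} (2007); arXiv:math/0609468.
\item[{[Ro]}] M.~Roy, \emph{Paramodular forms coming from elliptic curves}, J. Number Theory {\bf 233} (2022).
\item[{[X]}] B.~Xu, \emph{On the cuspidal support of discrete series for $p$-adic quasisplit $\Sp(N)$ and ${\rm SO}(N)$}, Manuscripta Math. {\bf 154} (2017).
\end{description}

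\end{document}
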